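\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rmk}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\sfp}{\mathsf{p}}
\DeclareMathOperator{\Sig}{Sig}
\DeclareMathOperator{\SN}{SN}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\diag}{diag}

\title{An elementary proof of the local limit for $p$-adic matrix products}
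\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Van Peski found the limiting local statistics of the singular numbers of a product of Haar random $p$-adic matrices, when the size and the number of factors both grow. We give a short, self-contained proof of his theorem, including the explicit series for the limit law. The key fact is that a partial sum of this series is exactly the law of a simple birth chain started from a signed measure of mass one. The theorem follows because the chain forgets its initial state and approximates matrix multiplication. The proof gives convergence in total variation, and applies to all $\GL_N(\Z_p)$-invariant ensembles satisfying a moment bound on the corank.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Preface.}
This paper is about products of many large random matrices over the $p$-adic integers. Every $A\in\Mat_N(\Z_p)$ can be written as $U\diag(p^{\la_1},\dots,p^{\la_N})U'$ with $U,U'\in\GL_N(\Z_p)$ and $\infty\ge\la_1\ge\dots\ge\la_N\ge0$. The $\la_j$ are its \emph{singular numbers}, written $\SN(A)=\la$. Drawn as a Young diagram, they have column lengths $\la_i'=\#\{j:\la_j\ge i\}$, and the first $k$ columns record how many singular numbers equal $0,1,\dots,k-1$.

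For one matrix with additive Haar entries, Friedman-Washington \cite{FW} showed that the diagram converges in law as $N\to\infty$. For a product of $s$ such matrices, with $1\ll s\ll p^N$, Van Peski \cite{VP} showed that each fixed column has length $\log_p s+O(1)$ in probability, and computed the joint law of the fluctuations. His proof passes to Hall-Littlewood measures, derives $k$-fold contour integrals for their marginals, takes asymptotics, and expands the result in residues. The same law has since appeared for products of matrices with general iid entries in Nguyen-Van Peski \cite{NVP}, for triangular matrices in Van Peski \cite{VPtri}, and for block triangular matrices in M\'esz\'aros \cite{Mblock}. Lvov \cite{Lvov} gave a quantitative comparison between products with general iid entries and Haar products.

The work \cite{NVP} contains a second route to the limit. It computes rescaled moments of the cokernel, proves a general theorem that such moments determine a lattice-valued limit, and then matches this limit with the series of \cite{VP}. Here we give a direct argument, which needs neither Hall-Littlewood measures, contour integrals nor a moment problem.

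\subsection{Matrix products over $\F_p$.}
The first column is the corank modulo $p$, and this case already shows the shape of the answer. Write $(t;t)_n=\prod_{j=1}^n(1-t^j)$. For uniform matrices over $\F_p$, the corank of a product of $s$ factors is approximately distributed by
\begin{equation}\label{eq:k1}
L\longmapsto\frac1{(t;t)_\infty}\sum_{m\ge0}e^{-\chi t^{L-m}}\frac{(-1)^mt^{\binom m2}}{(t;t)_m},\qquad t=\frac1p,\quad\chi=\frac s{p-1}.
\end{equation}
The reason is that a further factor raises the corank from $x$ to $x+1$ with probability about $t^x/(p-1)$. A birth chain with such rates is Morris's approximate counter, and for $t=1/2$ the series \eqref{eq:k1} appears in Flajolet's analysis of it \cite{Fl}. Our task is to treat several interacting columns just as directly.

\subsection{Matrix product local limits over $\Z_p$.}
Let $\Sig_k$ be the set of weakly decreasing $k$-tuples of integers, and $\Y_k$ the subset with nonnegative entries. We write $|L|=\sum_iL_i$, $d[k]=(d,\dots,d)$, and $e_i$ for the standard basis vectors. For $\mu\in\Sig_{k-1}$ and $L\in\Sig_k$, the notation $\mu\prec L$ means $L_1\ge\mu_1\ge L_2\ge\dots\ge\mu_{k-1}\ge L_k$. The norm $\|\cdot\|$ is always the $\ell^1$ norm.

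For a partition $\mu$, let $q_\mu(u)$ be the value of the Hall-Littlewood function $Q_{\mu'}(\,\cdot\,;t)$ when the power sums are set to $\sfp_1=1+u$ and $\sfp_2=\sfp_3=\dots=1$. In \cite{VP} this is denoted $Q_{\mu'}(\gamma((1-t)u),\alpha(1);0,t)$. Lemma~\ref{lem:q} gives a recursion for these polynomials, which the reader may take as their definition.

\begin{defi}[{\cite[Theorem 6.1]{VP}}]\label{def:F}
For $t\in(0,1)$, $\chi>0$ and $L\in\Sig_k$, set
\begin{multline}\label{eq:F}
F_\chi(L)=\frac1{(t;t)_\infty}\sum_{d\le L_k}e^{-\chi t^d}\frac{t^{\sum_{i=1}^k\binom{L_i-d}2}}{(t;t)_{L_k-d}\prod_{i=1}^{k-1}(t;t)_{L_i-L_{i+1}}}\\
\times\sum_{\substack{\mu\in\Sig_{k-1}\\ \mu\prec L}}(-1)^{|L|-|\mu|-d}\prod_{i=1}^{k-1}\begin{bmatrix}L_i-L_{i+1}\\L_i-\mu_i\end{bmatrix}_t\;q_{\mu-d[k-1]}(\chi t^d),
\end{multline}
where $\left[\begin{smallmatrix}a\\b\end{smallmatrix}\right]_t=(t;t)_a/((t;t)_b(t;t)_{a-b})$.
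\end{defi}

For $k=1$ this is \eqref{eq:k1}. Shifting the summation variables shows that
\begin{equation}\label{eq:shift}
F_\chi(L+n[k])=F_{\chi t^n}(L)\qquad(n\in\Z).
\end{equation}
We prove the following two theorems of Van Peski.

\begin{thm}\label{thm:exists}
The series \eqref{eq:F} converges absolutely. There is a random weakly decreasing integer sequence $\cL_{t,\chi}=(\cL^{(i)}_{t,\chi})_{i\ge1}$, unique in law, whose first $k$ coordinates have law $F_\chi$ for every $k$.
\end{thm}

\begin{thm}\label{thm:main}
Fix a prime $p$, and let $D_N\in\Z_{\ge1}\cup\{\infty\}$. Let $A_1^{(N)},A_2^{(N)},\dots$ be iid, with the additive Haar distribution on $\Mat_N(\Z_p)$ if $D_N=\infty$, and distributed as the top-left $N\times N$ corner of a Haar element of $\GL_{N+D_N}(\Z_p)$ otherwise. Suppose that $s_N\to\infty$ and $N-\log_ps_N\to\infty$. Write
\[
\log_p\big((1-p^{-D_N})s_N\big)=n_N+\theta_N,\qquad n_N\in\Z,\quad\theta_N\in[0,1).
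\]
Then for every $k\ge1$,
\[
\lim_{N\to\infty}\Big\|\Law\big(\SN(A^{(N)}_{s_N}\cdots A^{(N)}_1)'_i-n_N\big)_{1\le i\le k}-\Law\big(\cL^{(i)}_{p^{-1},\,p^{\theta_N}/(p-1)}\big)_{1\le i\le k}\Big\|=0.
\]
\end{thm}

The case $D_N=\infty$ is \cite[Theorem 1.2]{VP}, and the case of finite $D_N$ is \cite[Theorem 1.3]{VP}. They are stated there for the $\ell^\infty$ distance, which is at most the $\ell^1$ distance. The third example of \cite{VP}, the $p$-adic Dyson Brownian motion, is Corollary~\ref{cor:walk} below. We deduce Theorem~\ref{thm:main} from a statement that isolates what the proof uses.

\begin{thm}\label{thm:general}
Let $A_1^{(N)},A_2^{(N)},\dots\in\Mat_N(\Z_p)$ be iid, with law invariant under right multiplication by $\GL_N(\Z_p)$. Let $\xi_N$ be the corank of $A_1^{(N)}$ modulo $p$. Suppose that for some $\eps\in(0,1]$ and some numbers $c_N>0$,
\begin{equation}\label{eq:hyp}
\E[p^{\xi_N}-1]=(p-1)c_N\big(1+O(p^{-N})\big),\qquad \E\big[p^{(1+\eps)\xi_N}\one(\xi_N>0)\big]=O(c_N).
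\end{equation}
If $u_N:=c_Ns_N$ satisfies $u_N\to\infty$ and $u_Np^{-N}\to0$, then for every $k\ge1$, with $t=1/p$,
\[
\lim_{N\to\infty}\Big\|\Law\big(\SN(A^{(N)}_{s_N}\cdots A^{(N)}_1)'_i\big)_{1\le i\le k}-F_{u_N}\Big\|=0.
\]
\end{thm}

\begin{rmk}
By transposition, left invariance serves equally well. The tail condition of \cite[Theorem 1.4]{VPsea} implies \eqref{eq:hyp} with $c_N=\E[p^{\xi_N}-1]/(p-1)$. So Theorem~\ref{thm:general} gives a single-time limit for the ensembles of that theorem, a question raised in the discussion following it.
\end{rmk}

\begin{rmk}
Besides the defining series \eqref{eq:F}, \cite[Theorem 6.1]{VP} gives a contour integral for $F_\chi$. We neither use nor reprove that second formula.
\end{rmk}

\subsection{Techniques.}
Let $X(u)$ be the chain on $\Y_k$ in which $x_i$ increases by one at rate $t^{x_i}-t^{x_{i-1}}$, where $x_0=\infty$. The proof has three steps.
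\begin{enumerate}
\item Each term of the sum over $d$ in \eqref{eq:F} solves the forward equation of $X$, and at time zero the terms telescope. Hence the sum over $d\ge0$ is exactly the law of $X$ started from a signed measure of mass one. The terms with $d<0$ are exponentially small at large times.
\item Two copies of $X$ driven by the same clocks coalesce. So the signed initial measure may be replaced by any initial state.
\item Once the columns are long, one matrix factor acts like $X$ run for a time $c_N$. We can make them long from the start by deleting $m$ columns of the first matrix, which rarely changes the image of the product.
\end{enumerate}
Step (1) replaces both the contour integral analysis of \cite{VP} and the moment problem of \cite{NVP}. It verifies Van Peski's formula rather than deriving it afresh.

Several ingredients come from earlier work. The chain $X$ describes the first $k$ columns of the reflecting Poisson walk of \cite{VPq,VPdbm}, and Lemma~\ref{lem:forget}(a) is the observation behind \cite[Proposition 6.2]{VP}. Approximating matrix multiplication by this walk is the idea of \cite{VPsea}, which takes the fixed-time limit from \cite{VP} as an input. M\'esz\'aros \cite{Mbi} studies ranks of block bidiagonal matrices by a comparison with a different chain started from $-\infty$. Finally, the kernel $R$ of Section~\ref{sec:chain} is a rescaled $q$-Whittaker branching coefficient, as noted in \cite[Section 5]{VP}, and \eqref{eq:intertwine} resembles the commutation relations used for such coefficients in \cite{BC}. We prove everything we need from these sources. Apart from standard facts about Markov chains, the only quoted results are Smith normal form, the branching rule \eqref{eq:branch} and Euler's identity \eqref{eq:euler}.

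\subsection{Outline.}
Sections~\ref{sec:padic} and~\ref{sec:sym} collect background. Section~\ref{sec:chain} carries out steps (1) and (2), and proves Theorem~\ref{thm:exists}. Section~\ref{sec:matrix} carries out step (3), and proves Theorems~\ref{thm:general} and~\ref{thm:main}. The integer $k\ge1$ is fixed throughout.

\section{$p$-adic matrix background}\label{sec:padic}

We let matrices over $\Z_p$ act on $W=(\Z/p^k\Z)^N$, and take kernels and images there. We write $G[p]$ for the $p$-torsion of an abelian group $G$, and call a subgroup of order $p$ a \emph{line}.

By Smith normal form, every subgroup $V\le W$ is a $\GL_N(\Z_p)$-translate of $\bigoplus_jp^{\la_j}\Z/p^k\Z$ for some $k\ge\la_1\ge\dots\ge\la_N\ge0$. Put $x(V)=(\la_1',\dots,\la_k')\in\Y_k$. Counting the summands with $\la_j<i$ gives
\begin{equation}\label{eq:type}
p^{N-x_i(V)}=\frac{|p^{k-i}V|}{|p^{k-i+1}V|}=\big|(p^{k-i}V)[p]\big|\qquad(1\le i\le k).
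\end{equation}
So $x(V)$ is well defined and determines the orbit of $V$. Also, $N-x_k(V)$ is the least number of generators of $V$. Diagonalizing a matrix $M$ shows that
\begin{itemize}
\item $x(MW)=(\SN(M)'_i)_{1\le i\le k}$;
\item the image of $\ker M$ in $W/pW=\F_p^N$ has dimension $x_k(MW)$;
\item $|(\ker M)[p]|=p^\xi$, where $\xi$ is the corank of $M$ modulo $p$.
\end{itemize}

Let $\Inj(H,G)$ denote the set of injective homomorphisms $H\to G$. If $H$ is $\Z/p\Z$, $(\Z/p\Z)^2$ or $\Z/p^2\Z$, then $\GL_N(\Z_p)$ acts transitively on $\Inj(H,W)$. Indeed, an injection sends the generators to $p^{k-1}v$, to $(p^{k-1}v,p^{k-1}v')$ or to $p^{k-2}v$ respectively, where $v,v'$ are part of a basis of $W$.

\section{Symmetric function background}\label{sec:sym}

The Hall-Littlewood functions $Q_\la$ are homogeneous symmetric functions of degree $|\la|$, with $Q_\emptyset=1$. They satisfy the branching rule \cite[Chapter III, Section 5]{Mac}
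\begin{equation}\label{eq:branch}
Q_\la(y,y_1,y_2,\dots)=\sum_{\kappa:\ \la_1\ge\kappa_1\ge\la_2\ge\cdots}y^{|\la|-|\kappa|}\,Q_\kappa(y_1,y_2,\dots)\prod_{\substack{i\ge1\\m_i(\la)=m_i(\kappa)+1}}(1-t^{m_i(\la)}),
\end{equation}
where $m_i(\la)=\la_i'-\la_{i+1}'$. For $\mu\in\Z^{k-1}$ we always set $\mu_k=0$. For $0\le j<k$, let $\omega_j=e_1+\dots+e_j\in\Y_{k-1}$.

\begin{lemma}\label{lem:q}
For $\mu\in\Y_{k-1}$ we have
\begin{equation}\label{eq:q}
\partial_uq_\mu=\sum_{i=1}^{k-1}(1-t^{\mu_i-\mu_{i+1}})\,q_{\mu-e_i},\qquad
q_\mu(0)=\begin{cases}1&\mu=\omega_0,\\1-t&\mu=\omega_j,\ j\ge1,\\0&\text{otherwise,}\end{cases}
\end{equation}
where terms with $\mu_i=\mu_{i+1}$ are omitted. Moreover $|q_\mu(u)|\le(2k)^{|\mu|}e^{u/2}$ for $u\ge0$.
\end{lemma}

\begin{proof}
Adding the variable $y$ replaces $\sfp_j$ by $\sfp_j+y^j$. So the coefficient of $y$ in \eqref{eq:branch} is $\partial Q_\la/\partial\sfp_1$. It comes from the $\kappa$ obtained by removing one box from a column $i$ of $\la$, and such a $\kappa$ has weight $1-t^{m_i(\la)}$. Taking $\la=\mu'$ gives the recursion. Next, $q_\mu(0)$ is $Q_{\mu'}$ evaluated at the single variable $y=1$, which is the term $\kappa=\emptyset$ of \eqref{eq:branch}. The bound holds for $q_{\omega_0}=1$, and by induction on $|\mu|$,
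\[
|q_\mu(u)|\le1+k(2k)^{|\mu|-1}\int_0^ue^{v/2}\,dv\le(2k)^{|\mu|}e^{u/2}.\qedhere
\]
\end{proof}

\section{The limit of the column process}\label{sec:chain}

In this section $t\in(0,1)$ is arbitrary. We first state the result and three lemmas, then deduce the result, and prove the lemmas last.

\subsection{The main theorem.}

\begin{defi}\label{def:X}
Take independent Poisson clocks indexed by $j\ge1$, where clock $j$ has rate $(1-t)t^{j-1}$. The \emph{column process} $X(u)$, $u\ge0$, takes values in $\Y_k$. When clock $j$ rings, the first coordinate that is smaller than $j$ increases by one. If there is no such coordinate, nothing happens.
\end{defi}

With the convention $x_0=\infty$, coordinate $i$ responds to the clocks $x_i<j\le x_{i-1}$. It therefore jumps at rate $\rho_i(x)=t^{x_i}-t^{x_{i-1}}$, and the total jump rate is $t^{x_k}\le1$. Let $B$ be the generator and $P_u=e^{uB}$ the transition kernel. The forward equation is
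\begin{equation}\label{eq:forward}
\partial_uh_u(\ell)=-t^{\ell_k}h_u(\ell)+\sum_{i=1}^k(t^{\ell_i-1}-t^{\ell_{i-1}})\,h_u(\ell-e_i),
\end{equation}
where $\ell_0=\infty$ and $h_u$ vanishes outside $\Y_k$. The initial data determine the solution, by induction on $|\ell|$.

\begin{thm}\label{thm:chain}
For every $x\in\Y_k$, we have $\|P_u(x,\cdot)-F_u\|\to0$ as $u\to\infty$.
\end{thm}

Set $1/(t;t)_n=0$ for $n<0$. For $\ell\in\Z^k$ and $\mu\in\Z^{k-1}$, define
\[
R(\ell,\mu)=\frac{(-1)^{|\ell|-|\mu|}\;t^{\sum_{i=1}^k\binom{\ell_i}2}}{\prod_{i=1}^k(t;t)_{\ell_i-\mu_i}\prod_{i=1}^{k-1}(t;t)_{\mu_i-\ell_{i+1}}},\qquad
f_u(\ell)=e^{-u}\sum_{\mu\in\Y_{k-1}}R(\ell,\mu)\,q_\mu(u).
\]
Note that $R(\ell,\mu)=0$ unless $\ell\in\Y_k$ and $\mu\prec\ell$. Writing out the binomial coefficients in \eqref{eq:F} and shifting $\mu$ by $d[k-1]$, we obtain
\begin{equation}\label{eq:Ff}
F_u(L)=\frac1{(t;t)_\infty}\sum_{d\in\Z}f_{ut^d}(L-d[k]).
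\end{equation}
We also need the numbers $w_a=(-1)^at^{\binom{a+1}2}/(t;t)_a$, which vanish for $a<0$. They are absolutely summable. Euler's identity $\sum_{a\ge0}z^at^{\binom a2}/(t;t)_a=\prod_{j\ge0}(1+zt^j)$ (see \cite[Section 1.3]{GR}) at $z=-t$ gives
\begin{equation}\label{eq:euler}
\sum_{a\ge0}w_a=(t;t)_\infty.
\end{equation}
Let $w=\sum_{a\ge0}w_a\delta_{ae_1}$, a signed measure on $\Y_k$.

\begin{lemma}\label{lem:solves}
The function $f_u$ satisfies \eqref{eq:forward} at every $\ell\in\Z^k$.
\end{lemma}

\begin{lemma}\label{lem:initial}
For every $\ell\in\Z^k$, we have $f_0(\ell)=w(\ell)-w(\ell-1[k])$.
\end{lemma}

\begin{lemma}\label{lem:forget}
\textup{(a)} From any initial state, the expected total time for which $X_k=j$ is at most $kt^{-j}/(1-t)$. In particular, every coordinate of $X$ tends to $\infty$ almost surely.

\textup{(b)} For all $x,y\in\Y_k$, we have $\|P_u(x,\cdot)-P_u(y,\cdot)\|\to0$ as $u\to\infty$.
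\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
Shifting the state by $d[k]$ multiplies every rate by $t^d$. So by Lemma~\ref{lem:solves}, $f_{ut^d}(\ell-d[k])$ solves \eqref{eq:forward} for each $d\ge0$. At a given $\ell$ only finitely many of these terms are nonzero, so their sum is also a solution. At $u=0$ the sum telescopes to $w(\ell)$, by Lemma~\ref{lem:initial}. Uniqueness now gives the exact identity
\begin{equation}\label{eq:exact}
\sum_{d\ge0}f_{ut^d}(\ell-d[k])=\sum_{a\ge0}w_a\,P_u(ae_1,\ell).
\end{equation}

Next we bound the terms with $d<0$. There are at most $\prod_i(\ell_i+1)\le2^{|\ell|}$ partitions $\mu\prec\ell$, and each has $|\mu|\le|\ell|$. Since $(t;t)_n\ge(t;t)_\infty$, Lemma~\ref{lem:q} yields
\begin{equation}\label{eq:fbound}
\|f_u\|\le\frac{e^{-u/2}}{(t;t)_\infty^{2k}}\Big(\sum_{n\ge0}(4k)^nt^{\binom n2}\Big)^k=:Ce^{-u/2}.
\end{equation}
Combining \eqref{eq:Ff}, \eqref{eq:euler}, \eqref{eq:exact} and \eqref{eq:fbound},
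\[
(t;t)_\infty\,\|F_u-P_u(x,\cdot)\|\le\sum_{a\ge0}|w_a|\,\|P_u(ae_1,\cdot)-P_u(x,\cdot)\|+C\sum_{d<0}e^{-ut^d/2}.
\]
Both sums tend to $0$ by dominated convergence, using Lemma~\ref{lem:forget}(b) for the first.
\end{proof}

\subsection{Proofs of the lemmas.}

\begin{proof}[Proof of Lemma~\ref{lem:solves}]
Fix $\ell$ and $\mu$. Put $R=R(\ell,\mu)$, $y_i=t^{\ell_i-\mu_i}$ and $z_i=t^{\mu_i-\ell_{i+1}+1}$. For $1\le i<k$, let $R_i$ be given by the formula for $R$ with $(t;t)_{\mu_i-\ell_{i+1}}$ replaced by $(t;t)_{\mu_i-\ell_{i+1}+1}$. The rule $1/(t;t)_{n-1}=(1-t^n)/(t;t)_n$ holds for all $n\in\Z$, and gives
\begin{align*}
R&=(1-z_i)R_i,& t^{\ell_1-1}R(\ell-e_1,\mu)&=(y_1-1)R,\\
R(\ell,\mu+e_i)&=(y_i-1)R_i,& t^{\ell_{i+1}-1}R(\ell-e_{i+1},\mu)&=(y_{i+1}-1)R_i.
\end{align*}
Hence for $1\le i<k$,
\begin{multline*}
(t^{\ell_{i+1}-1}-t^{\ell_i})R(\ell-e_{i+1},\mu)-(1-t^{\mu_i-\mu_{i+1}+1})R(\ell,\mu+e_i)\\
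=\big[(1-y_iz_i)(y_{i+1}-1)-(1-y_{i+1}z_i)(y_i-1)\big]R_i=(y_{i+1}-y_i)R.
\end{multline*}
Sum over $i$ and add the relation for $R(\ell-e_1,\mu)$. Since $y_k=t^{\ell_k}$, the result is
\begin{equation}\label{eq:intertwine}
\sum_{i=1}^k(t^{\ell_i-1}-t^{\ell_{i-1}})R(\ell-e_i,\mu)-\sum_{i=1}^{k-1}(1-t^{\mu_i-\mu_{i+1}+1})R(\ell,\mu+e_i)=(t^{\ell_k}-1)R(\ell,\mu).
\end{equation}
Now multiply by $e^{-u}q_\mu(u)$ and sum over $\mu\in\Y_{k-1}$. We have $R(\ell,\mu+e_i)=0$ when $\mu+e_i\notin\Y_{k-1}$. So reindexing and applying \eqref{eq:q} turns the second sum into
\[
e^{-u}\sum_\mu R(\ell,\mu)\,\partial_uq_\mu(u)=\partial_uf_u(\ell)+f_u(\ell).
\]
Thus \eqref{eq:intertwine} becomes \eqref{eq:forward}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:initial}]
By \eqref{eq:q}, only $\mu=\omega_0,\dots,\omega_{k-1}$ contribute to $f_0$. By interlacing, both sides of the claim vanish unless
\[
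\ell=(a,1[j-1],0[k-j])\in\Y_k\quad\text{for some }1\le j\le k.
\]
For such $\ell$, the only possible contributions come from $\omega_{j-1}$ and, if $j<k$, from $\omega_j$. They are
\begin{align*}
R(\ell,\omega_0)\,q_{\omega_0}(0)&=(-1)^at^{\binom a2}/(t;t)_a=w_a-w_{a-1}&&(j=1),\\
R(\ell,\omega_{j-1})\,q_{\omega_{j-1}}(0)&=(-1)^at^{\binom a2}/(t;t)_{a-1}=-w_{a-1}&&(j>1),\\
R(\ell,\omega_j)\,q_{\omega_j}(0)&=(-1)^{a-1}t^{\binom a2}/(t;t)_{a-1}=w_{a-1}&&(j<k).
\end{align*}
In the last two lines, the factor $1-t$ from \eqref{eq:q} has cancelled a factor $(t;t)_1$ in the denominator of $R$. The total is $w_a\one(j=1)-w_{a-1}\one(j=k)$, which equals $w(\ell)-w(\ell-1[k])$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:forget}]
(a) While $X_k=j$, each ring of clock $j+1$ moves some coordinate from $j$ to $j+1$. So $X_k$ leaves $j$ after at most $k$ rings of this clock, whose rate is $(1-t)t^j$.

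(b) Drive two copies $X$ and $\tilde X$ by the same clocks. It suffices to show that they meet almost surely. The first $i$ coordinates evolve without reference to the others, so once they agree in the two copies they agree forever. Suppose inductively that the coordinates before the $i$th have met, and that at this moment $X_i<\tilde X_i$, say. A ring of clock $j$ moves both $X_i$ and $\tilde X_i$ if $\tilde X_i<j\le X_{i-1}$, moves only $X_i$ if $X_i<j\le\tilde X_i$, and otherwise moves neither. So the gap $\tilde X_i-X_i$ never grows. Given the past, a jump of $X_i$ is caused by clock $X_i+1$ with probability $(1-t)t^{X_i}/\rho_i(X)\ge1-t$, and such a jump reduces a positive gap by one. By (a), $X_i$ jumps infinitely often. Hence the gap closes almost surely.
\end{proof}

\subsection{The limiting random variable.}

\begin{proof}[Proof of Theorem~\ref{thm:exists}]
Absolute convergence follows from \eqref{eq:Ff} and \eqref{eq:fbound}. Start $X$ at $0[k]$. By \eqref{eq:shift} and Theorem~\ref{thm:chain}, the law of $X(\chi t^{-n})-n[k]$ converges in $\ell^1$ to $F_\chi$ as $n\to\infty$. So $F_\chi$ is a probability measure on $\Sig_k$. These measures are consistent in $k$, because forgetting the last coordinate of $X$ gives the column process on $\Y_{k-1}$. Kolmogorov's extension theorem completes the proof.
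\end{proof}

The $p$-adic Dyson Brownian motion $\mathcal S^{(N)}(\tau)$ of \cite{VPdbm} consists of $N$ ordered particles started at $0$. Particle $j$ has a clock of rate $t^j$. When it rings, the particle of least index at the position of particle $j$ moves up by one. In view of \eqref{eq:shift}, the next statement contains \cite[Theorem 10.3]{VP}.

\begin{cor}\label{cor:walk}
If $\tau_N\to\infty$ and $\tau_Nt^N\to0$, then $\big\|\Law(\mathcal S^{(N)}(\tau_N)'_i)_{1\le i\le k}-F_{t\tau_N/(1-t)}\big\|\to0$.
\end{cor}

\begin{proof}
In the state $\la$, clock $j$ lengthens the column $i$ for which $\la_i'<j\le\la_{i-1}'$. So the first $k$ columns form the process $X$ at time $u=t\tau/(1-t)$, with the clocks $j>N$ switched off. The probability that one of those clocks rings by time $u$ is at most $ut^N$. Now apply Theorem~\ref{thm:chain}.
\end{proof}

\section{From the column process to matrix products}\label{sec:matrix}

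Let $t=1/p$ and assume the hypotheses of Theorem~\ref{thm:general}. We take $N$ large and drop it from the notation. Implied constants depend only on $p,k,\eps$ and the constants in \eqref{eq:hyp}. Jensen's inequality and \eqref{eq:hyp} give $c=O(c^{1/(1+\eps)})$, so $c=O(1)$.

The first lemma compares one matrix factor $A=A_1$ with the column process. The second lets us start from a high state.

\begin{lemma}\label{lem:step}
For every subgroup $V\le W$, with $x=x(V)$,
\[
\|\Law(x(AV))-P_c(x,\cdot)\|=O\big(c\,t^{(1+\eps)x_k}+c\,t^N\big).
\]
\end{lemma}

\begin{lemma}\label{lem:delete}
For $0\le m\le N$, let $W_m\le W$ consist of the vectors whose last $m$ coordinates vanish. If the law of $M\in\Mat_N(\Z_p)$ is invariant under right multiplication by $\GL_N(\Z_p)$, then
\[
\Pr(MW\ne MW_m)\le\E\min\big(1,p^{2m-x_k(MW_m)}\big).
\]
\end{lemma}

\subsection{Proofs of the lemmas.}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
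Let $K=V\cap\ker A$. For $1\le i\le k$, let $S_i$ be the set of lines contained in $p^{k-i}V$ but not in $p^{k-i+1}V$. These sets partition the lines of $V$. Since $|p^jAV|=|p^jV|/|K\cap p^jV|$, formula \eqref{eq:type} shows that
\[
x(AV)=x\ \text{ if }K=0,\qquad x(AV)=x+e_i\ \text{ if }K\in S_i.
\]
It also shows that $(p-1)p^{-N}|S_i|=\rho_i(x)-t^N\one(i=1)$. By invariance, every line of $W$ lies in $\ker A$ with the same probability $\pi=\E[p^\xi-1]/(p^N-1)$. Thus \eqref{eq:hyp} gives
\[
\pi|S_i|=c\rho_i(x)+O(ct^N).
\]
Let $Z$ be the number of lines properly contained in $K$. The differences $\pi|S_i|-\Pr(K\in S_i)$ are nonnegative and sum to $\E Z$. Also $\Pr(|K|>p)\le\E Z$. Since $\delta_xB=\sum_i\rho_i(x)(\delta_{x+e_i}-\delta_x)$, we conclude that
\begin{equation}\label{eq:first}
\|\Law(x(AV))-\delta_x(I+cB)\|\le4\,\E Z+O(ct^N).
\end{equation}

To bound $\E Z$ we condition on $\xi$, which preserves invariance. If $\xi=0$ then $Z=0$. In general, counting all lines of $K$ gives
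\[
\E[Z\mid\xi]\le\frac{p^{N-x_k}-1}{p-1}\cdot\frac{p^\xi-1}{p^N-1}\le p^{\xi-x_k}.
\]
For a second bound, note that each line counted by $Z$ lies in a subgroup of $K$ of order $p^2$, and such a subgroup has at most $p+1$ lines. So $Z\le(p+1)\sum_H|\Inj(H,K)|$, where $H$ runs over $(\Z/p\Z)^2$ and, if $k\ge2$, $\Z/p^2\Z$. For these $H$, we have $|\Inj(H,G)|\le|G[p]|^2$ for every finite abelian group $G$, and $|\Inj(H,W)|\ge(p^N-1)(p^N-p)\ge p^{2N}/4$. By the transitivity noted in Section~\ref{sec:padic},
\[
\E\big[|\Inj(H,K)|\bigm|\xi\big]=|\Inj(H,V)|\;\frac{\E\big[|\Inj(H,\ker A)|\bigm|\xi\big]}{|\Inj(H,W)|}\le4p^{2(\xi-x_k)}.
\]
Since $\min(y,y^2)\le y^{1+\eps}$ for $y\ge0$, the two bounds give $\E[Z\mid\xi]=O(p^{(1+\eps)(\xi-x_k)})\one(\xi>0)$. Hence $\E Z=O(ct^{(1+\eps)x_k})$ by \eqref{eq:hyp}.

Finally, the jump rate is at most $t^{x_k}$ at $x$ and at each $x+e_i$, so $\|\delta_xB^2\|\le4t^{2x_k}$. Taylor's formula $P_c=I+cB+\int_0^c(c-v)B^2P_v\,dv$ then gives
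\[
\|P_c(x,\cdot)-\delta_x(I+cB)\|\le2c^2t^{2x_k}=O(ct^{(1+\eps)x_k}).
\]
Together with \eqref{eq:first}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:delete}]
If $MW\ne MW_m$, then $\ker M+W_m$ is a proper subgroup of $W$. It is therefore killed by one of the $p^m-1$ nonzero homomorphisms $W\to\F_p$ that vanish on $W_m$. Condition on $n=x_k(MW)$. By invariance, the image of $\ker M$ in $\F_p^N$ is a uniformly random subspace of dimension $n$. A given nonzero linear form vanishes on it with probability $(p^{N-n}-1)/(p^N-1)\le p^{-n}$. Hence $\Pr(MW\ne MW_m)\le\E\min(1,p^{m-n})$. The group $MW$ is generated by $MW_m$ and $m$ further elements, so $n\ge x_k(MW_m)-m$.
\end{proof}

\subsection{Products of random matrices: proofs of Theorems~\ref{thm:general} and~\ref{thm:main}.}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Fix $m$, and put $M=A_s\cdots A_1$ and $u=cs$. By invariance, the law of $x(AV)$ depends only on $x(V)$. So $Y(r)=x(A_r\cdots A_1W_m)$ is a Markov chain started at $m[k]$. Let $T$ be its kernel, extended by $T(x,\cdot)=P_c(x,\cdot)$ when $x_1>N$. Start $X$ at $m[k]$ as well. The identity
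\[
P_c^s-T^s=\sum_{r=0}^{s-1}P_c^r(P_c-T)T^{s-1-r}
\]
and Lemma~\ref{lem:step} give
\[
\Delta:=\|\Law(Y(s))-\Law(X(u))\|=O\Big(c\sum_{r=0}^{s-1}\E\,t^{(1+\eps)X_k(cr)}+ut^N\Big).
\]
Since $X_k$ is nondecreasing, Lemma~\ref{lem:forget}(a) shows that
\[
c\sum_{r=0}^{s-1}\E\,t^{(1+\eps)X_k(cr)}\le ct^{(1+\eps)m}+\E\int_0^\infty t^{(1+\eps)X_k(v)}\,dv\le ct^{(1+\eps)m}+\frac k{1-t}\sum_{j\ge m}t^{\eps j}.
\]
Thus $\Delta=O(t^{\eps m}+ut^N)$. The law of $M$ is right-invariant, and $x(MW_m)=Y(s)$. By Lemma~\ref{lem:delete},
\begin{align*}
\|\Law(x(MW))-F_u\|&\le2\Pr(MW\ne MW_m)+\Delta+\|P_u(m[k],\cdot)-F_u\|\\
&\le2\,\E\min\big(1,p^{2m-X_k(u)}\big)+3\Delta+\|P_u(m[k],\cdot)-F_u\|.
\end{align*}
Let $N\to\infty$, so that $u\to\infty$ and $ut^N\to0$. The first term tends to $0$ by Lemma~\ref{lem:forget}(a), and the last by Theorem~\ref{thm:chain}. So the upper limit of the left side is $O(t^{\eps m})$. As $m$ was arbitrary, it is $0$.
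\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both ensembles are right-invariant. We check \eqref{eq:hyp} with $\eps=1$ and $c=(1-p^{-D})/(p-1)$, noting that $1/p\le c\le1$. Let $v,v'\in\F_p^N$ be linearly independent. If $D=\infty$, then $Av$ and $Av'$ are independent and uniform. If $D<\infty$, they consist of the first $N$ coordinates of a uniform linearly independent pair in $\F_p^{N+D}$. In both cases,
\[
\Pr(Av=0)=p^{-N}\frac{1-p^{-D}}{1-p^{-N-D}},\qquad\Pr(Av=Av'=0)\le p^{-2N}.
\]
Summing over $v$, and over pairs $(v,v')$, gives
\[
\E[p^\xi-1]=(1-p^{-D})\frac{1-p^{-N}}{1-p^{-N-D}},\qquad\E[(p^\xi-1)(p^\xi-p)]\le1.
\]
The first formula is the first half of \eqref{eq:hyp}. The second half follows because
\[
p^{2\xi}\one(\xi>0)\le2(p^\xi-1)(p^\xi-p)+2p(p^\xi-1).
\]
The assumptions on $s_N$ say exactly that $u_N=c_Ns_N$ satisfies $u_N\to\infty$ and $u_Np^{-N}\to0$. So Theorem~\ref{thm:general} applies. By \eqref{eq:shift}, subtracting $n_N$ from every coordinate turns $F_{u_N}$ into $F_\chi$ with $\chi=u_Np^{-n_N}=p^{\theta_N}/(p-1)$, as required.
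\end{proof}

\end{document}
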